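\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\CM}{\mathrm{CM}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Ends of locally divergent orbits]{Ends of locally divergent
orbits: a short proof of Tomanov's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tomanov found a dichotomy for the locally divergent torus orbits on a
Hilbert modular space whose closures are not torus orbits. If the
torus acts at two places, the closure is obtained by adding two, three
or four closed torus orbits. If it acts at three or more places, the
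orbit is dense, barring an obstruction of $\CM$ type. We give a short
self-contained proof of both statements. It uses no rigidity of
unipotent flows, and its only input from dynamics is Moore's
ergodicity theorem.

The proof also identifies the obstruction exactly. For the maximal
torus it is the one given by Tomanov. For smaller tori it also occurs
over some fields that are not $\CM$, and there the original statement
has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

Orbits of higher rank diagonal groups on homogeneous spaces encode
several classical Diophantine problems, Littlewood's conjecture among
them, but their closures are known in few cases. Margulis
\cite[Conjecture 1]{Mar} predicted that such closures are homogeneous
in the absence of rank one factors. Counterexamples were given by
Maucourant \cite{Mau} and Shapira \cite{Sh}; see also \cite{LS} and
the recent preprint \cite{WW}. Tomanov \cite{T2} found a natural class
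of orbits on Hilbert modular spaces in which both homogeneous and
non-homogeneous closures occur. Our purpose is to prove his two main
theorems by simpler means.

We keep the terminology of \cite{T2}, and quote its statements by
their numbers in the arXiv version. Fix a number field $K$ with ring
of integers $\OO$ and archimedean completions $K_1,\dots,K_r$, where
$r\geq 2$. Set $G_i=\SL(2,K_i)$ and $G=G_1\times\dots\times G_r$.
Embedded diagonally, $\Gamma=\SL(2,\OO)$ is an irreducible lattice in
$G$. We write $\pi:G\to G/\Gamma$ for the quotient map. Let
$D_i\subset G_i$ be the identity component of the group of diagonal
matrices, and $D_{i,\R}\subset D_i$ the subgroup with positive
diagonal entries. For a non-empty set $I\subset\{1,\dots,r\}$ of
places, $D_I$ and $D_{I,\R}$ are the products of these groups over
$i\in I$, and $D=D_{\{1,\dots,r\}}$. A \emph{torus} is a conjugate of
a closed connected subgroup of $D$. The orbit $D_ix$ is
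\emph{divergent} if the map $D_i\to G/\Gamma$, $a\mapsto ax$, is
proper. If this holds for each $i\in I$, then $D_Ix$ is \emph{locally
divergent}.

The first result is \cite[Theorem 1.1]{T2}.

\begin{thm}\label{two}
Suppose that $\#I=2$, that $D_I\pi(g)$ is locally divergent, and that
its closure is not an orbit of a torus. Then
$$
\overline{D_I\pi(g)}=D_I\pi(g)\cup T_1x_1\cup\dots\cup T_mx_m,
\qquad 2\leq m\leq 4,
$$
where the $T_jx_j$ are distinct, closed, non-compact orbits of tori
$T_j\supset D_I$. In particular, $D_I\pi(g)$ is not dense.
\end{thm}

Let us say that $I$ is \emph{of $\CM$ type} if $K$ has a subfield $F$
with $[K:F]=2$ such that every place in $I$ is complex and restricts
to a real place of $F$. A set containing a real place is never of
$\CM$ type. The set of all places is of $\CM$ type precisely when $K$
is a $\CM$-field, that is, a totally imaginary quadratic extension of
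a totally real field.

\begin{thm}\label{three}
Suppose that $\#I>2$, that $D_I\pi(g)$ is locally divergent, and that
its closure is not an orbit of a torus. If $I$ is not of $\CM$ type,
then $D_{I,\R}\pi(g)$, and hence $D_I\pi(g)$, is dense in $G/\Gamma$.
\end{thm}

\begin{cor}\label{max}
If $r>2$ and $K$ is not a $\CM$-field, for instance if $K$ is totally
real, then each locally divergent $D$-orbit is closed or dense.
\end{cor}

In \cite[Theorem 1.5 and Corollary 1.7]{T2} the conclusion of Theorem
\ref{three} is asserted for all $I$ with $\#I>2$, assuming only that
$K$ is not a $\CM$-field. In that generality the assertion is false.
The next proposition shows that Theorem \ref{three} covers every pair
$(K,I)$ for which it is true.

\begin{prop}\label{sharp}
If $\#I>2$ and $I$ is of $\CM$ type, then there is a locally divergent
$D_I$-orbit whose closure is neither $G/\Gamma$ nor an orbit of a
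torus.
\end{prop}

For example, take $F=\Q(\sqrt2,\sqrt3)$ and $K=F(\sqrt\lambda)$ with
$\lambda=\sqrt2+\sqrt3-1$. Exactly three conjugates of $\lambda$ are
negative. So $K$ has three complex places, which form a set of $\CM$
type. It also has two real places, so it is not a $\CM$-field.

The proof of density in \cite{T2} first shows that the closure
contains a whole compact horospherical orbit. This calls for a study
of the closure of the units in $\C^*$, where circles and spirals have
to be allowed for, and for the characterization of $\CM$-fields by
their unit rank. The proof then applies the theorem of Shah and Weiss
\cite{SW} on epimorphic subgroups, which rests on Ratner's theory.
Tomanov's later paper \cite{T3} treats maximal tori of general
semisimple groups and again studies the closure of the units in
$\C^*$. We know of no other proof.

None of these tools is needed. Attach to each component $g_i$ its two
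\emph{ends}, the kernels of its rows, viewed as points of $\PP(K_i)$.
By ergodicity, almost every point of $\PP(K_i)$ has the following
property: if it is an end of $g_i$, then $D_{i,\R}\pi(g)$ is dense,
\emph{whatever the other end and the other components may be}. It is
therefore enough to move a single end, at a single place, through a
set of positive measure without leaving the orbit closure. At a real
place the units do this at once. If all places in $I$ are complex, one
further limit and Kronecker's theorem do it. Ends also shorten the
proof of Theorem \ref{two}. The four possible boundary orbits
correspond to the four ways of choosing one end at each place, and the
comparison of expansion rates in \cite[Proposition 3.2]{T2} is not
required.

Several ingredients come from earlier work. Three are taken from
\cite{T2}: contraction onto a torus orbit (our Proposition
\ref{quadrant}(b)), the use of non-discrete projections of the units,
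and the flattening of a long curve into a line. The use of units to
sweep out an interval goes back to Cassels and Swinnerton-Dyer
\cite{CSD}; see also \cite{LWe,WW}, and \cite{LWa} for a parallel
dichotomy for toral automorphisms. That the density of a geodesic ray
depends only on its endpoint is classical, and Ferte \cite{Fe} used
boundary points to study diagonal orbits on irreducible quotients of
products of $\mathrm{PSL}(2,\R)$. Our contribution is the reduction to
one end, together with Lemma \ref{line}, which yields the exact
hypothesis.

In \S2 we list the classical theorems that we use and prove four
lemmas. Accumulation points are described in \S3. Theorem \ref{two} is
proved in \S4, and the remaining statements in \S5. In \S6 we locate
the step of \cite{T2} that fails in the example above. No result of
\cite{T1,T2,T3} is assumed.

\section{Preliminaries}

\subsection{Notation and classical facts}
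Put $A=K_1\times\dots\times K_r$, so that $G=\SL(2,A)$. We embed $K$
in $A$, and $G_K=\SL(2,K)$ in $G$, diagonally. Each $K_i$ is also
regarded as a coordinate subspace of $A$, and each $G_i$ as a subgroup
of $G$. The $i$-th coordinate of $x\in A$ is written $x_i$ or
$\sigma_i(x)$. Let
$$
d(s)=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\quad
u^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},
$$
and $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The same matrices in $G_i$ are denoted by $d_i(s)$, $u_i^\pm(x)$ and
$\omega_i$. With $\nu_i=[K_i:\R]$ and the usual Euclidean norms, set
$$
N(s)=\prod_i|s_i|^{\nu_i}\quad(s\in A),\qquad
\hgt(v)=\prod_i\|v_i\|^{\nu_i}\quad(v\in A^2).
$$
Then $N\geq1$ on $\OO\setminus\{0\}$, and so $\hgt\geq1$ on
$\OO^2\setminus\{0\}$.

We use the following theorems.
\begin{itemize}
\item (Dirichlet) The group $\OO^*$ is discrete and cocompact in
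$A^1=\{s\in A^*:N(s)=1\}$.
\item (Mahler) A sequence $\pi(g^{(n)})$ tends to infinity in
$G/\Gamma$ if and only if $g^{(n)}v^{(n)}\to0$ for some non-zero
$v^{(n)}\in\OO^2$.
\item (Kronecker) The closure of a subgroup of $A$ is the common
kernel of the continuous characters $A\to\R/\Z$ vanishing on it.
\item (Moore, see \cite[Theorem 2.2.6]{Z}) Every closed non-compact
subgroup of $G$ acts ergodically on $G/\Gamma$.
\end{itemize}
In Mahler's criterion one may replace $g^{(n)}v^{(n)}\to0$ by
$\hgt(g^{(n)}v^{(n)})\to0$, because the elements of a compact subset
of $G$ change heights by a bounded factor.

\subsection{Ends}
Identify $\PP(K_i)$ with $K_i\cup\{\infty\}$, the line through the
column $(x,y)$ corresponding to $x/y$. The \emph{ends} of $f\in G_i$
are
$$
f^+=f^{-1}(0),\qquad f^-=f^{-1}(\infty).
$$
They are the kernels of the first and the second row of $f$. Put
$P(f)=\{f^+,f^-\}$. For $f,h\in G_i$ the following rules are
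immediate.
\begin{itemize}
\item $(fh)^\pm=h^{-1}(f^\pm)$.
\item $f^+=h^+$ if and only if $fh^{-1}$ is lower triangular, and
$f^-=h^-$ if and only if $fh^{-1}$ is upper triangular.
\item Left multiplication by a diagonal matrix preserves both ends,
and left multiplication by $\omega_i^{\pm1}$ exchanges them.
\end{itemize}
Ends that lie in $\PP(K)$ can be compared at different places. Any two
distinct points of $\PP(K)$ are the ends $h^+,h^-$ of some $h\in G_K$.

The first lemma is a special case of \cite[Theorem 1.4]{T1}. We prove
it by the usual rank one argument, cf.\ \cite{Da}.

\begin{lem}\label{div}
The orbit $D_i\pi(g)$ is divergent if and only if
$P(g_i)\subset\PP(K)$.
\end{lem}

\begin{proof}
If a non-zero $v\in\OO^2$ lies on the line $g_i^\pm$, then
$\hgt(d_i(s)gv)=|s|^{\mp\nu_i}\hgt(gv)$. This proves the ``if'' part.

Conversely, let the orbit be divergent and put $a_t=d_i(e^t)$. For
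$v,v'\in\OO^2$ independent over $K$ we have
$$
\hgt(a_tgv)\hgt(a_tgv')\geq N(\det(v,v'))\geq1.
$$
Hence, for all large $t$, the vectors $v\in\OO^2$ with
$\hgt(a_tgv)<1$ span exactly one line in $K^2$. This line is locally
constant in $t$, so it is a fixed line $Kv_0$. Since $N(\lambda)$ is
bounded below on $\{\lambda\in K^*:\lambda v_0\in\OO^2\}$, the height
of $a_tgv_0$ stays bounded as $t\to+\infty$. Thus the first row of
$g_i$ vanishes on $v_0$, and $g_i^+\in\PP(K)$. Letting $t\to-\infty$
gives the same for $g_i^-$.
\end{proof}

\begin{lem}\label{generic}
For each $i$ there is a set $E_i\subset\PP(K_i)$ of full Lebesgue
measure such that $D_{i,\R}\pi(g)$ is dense for every $g\in G$ with
$P(g_i)\cap E_i\neq\emptyset$.
\end{lem}

\begin{proof}
Put $a_t=d_i(e^t)$. Let $\Omega$ be the set of $g\in G$ such that
$a_t\pi(g)$ accumulates at every point of $G/\Gamma$ as
$t\to+\infty$. By Moore's theorem $\Omega$ has full measure. If
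$b\in G$ and $b_i$ is lower triangular, then $a_tba_{-t}$ converges in
$G$ as $t\to+\infty$, and so $b\Omega\subset\Omega$. Membership of $g$
in $\Omega$ therefore depends only on $g_i^+$. In other words,
$\Omega=\{g:g_i^+\in E_i\}$ for a set $E_i$, which has full measure by
Fubini's theorem. If $g_i^-\in E_i$, then $\omega_ig\in\Omega$, and we
conclude because $\omega_i$ normalizes $D_{i,\R}$.
\end{proof}

The points of $E_i$ will be called \emph{generic}.

\subsection{Lemmas about units and integers}

\begin{lem}\label{units}
Let $\Lambda$ be a subgroup of finite index in $\OO^*$ and let
$i\neq j$. There are $\xi_n\in\Lambda$ such that
$$
|\sigma_i(\xi_n)|\to\infty,\qquad \sigma_j(\xi_n)\to0,\qquad
\sigma_l(\xi_n)\to1\quad(l\neq i,j).
$$
\end{lem}

\begin{proof}
As $A^1/\Lambda$ is compact, there are $\eta_n\in\Lambda$ such that
$|\sigma_i(\eta_n)|\to\infty$ while $\sigma_l(\eta_n)$ stays in a
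compact subset of $K_l^*$ for $l\neq i,j$. Pass to a subsequence along
which these $\sigma_l(\eta_n)$ converge and
$|\sigma_i(\eta_{n+1}/\eta_n)|\to\infty$. Take
$\xi_n=\eta_{n+1}/\eta_n$. The limit at $j$ follows from
$N(\xi_n)=1$.
\end{proof}

The next lemma is needed only when all places in $I$ are complex.

\begin{lem}\label{line}
Let $\mathfrak a$ be a subgroup of finite index in $\OO$, and let
$\theta$ be a non-zero element of a complex factor $K_l\subset A$. If
$I$ is not of $\CM$ type, then $\overline{\R\theta+\mathfrak a}$
projects onto $K_i$ for some $i\in I$.
\end{lem}

\begin{proof}
The form $\langle x,y\rangle=\sum_j\operatorname{Tr}_{K_j/\R}(x_jy_j)$
is non-degenerate on $A$, and the lattice dual to $\mathfrak a$ lies
in $K$. So every character vanishing on $\R\theta+\mathfrak a$ has the
form $\langle\lambda,\cdot\rangle\bmod\Z$ with $\lambda$ in
$$
V=\{\lambda\in K:\operatorname{Re}(\sigma_l(\lambda)\theta)=0\}.
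$$
By Kronecker's theorem $\overline{\R\theta+\mathfrak a}$ contains the
real subspace $V^\perp$. The quotient of two non-zero elements of $V$
belongs to $F=\{x\in K:\sigma_l(x)\in\R\}$, which is a proper subfield
of $K$.

Suppose that $V^\perp$ does not project onto $K_i$. Then some non-zero
$y\in K_i$ is orthogonal to $V^\perp$, and so lies in the real span of
$V$. Dividing $y$ by a non-zero element of $V$, we find an element of
the real span of $F$ whose only non-zero coordinate is the $i$-th one.
This span is the product of the archimedean completions
$F_{\mathfrak v}$ of $F$, each embedded diagonally in
$\prod_{j\mid\mathfrak v}K_j$. Hence $i$ is the only place of $K$
above its restriction $\mathfrak v$ to $F$, and
$$
1<[K:F]=[K_i:F_{\mathfrak v}]\leq2.
$$
Thus $[K:F]=2$, $K_i=\C$ and $F_{\mathfrak v}=\R$. As $F$ does not
depend on $i$ and $I$ is not of $\CM$ type, this cannot happen for all
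$i\in I$.
\end{proof}

\section{Accumulation points}

For $h\in G_K$ let $\Lambda_h$ be the group of units $\xi$ that are
positive at all real places and satisfy $d(\xi)\pi(h)=\pi(h)$. It has
finite index in $\OO^*$, because $h\Gamma h^{-1}$ is commensurable
with $\Gamma$. Note that $d(\Lambda_h)\subset D$.

\begin{lem}\label{torus}
Let $J$ be a non-empty set of places.
\begin{enumerate}
\item[(a)] If $h\in G_K$ and $S=\overline{D_J\,d(\Lambda_h)}$, then
$\overline{D_J\pi(h)}=S\pi(h)=S^\circ\pi(h)$, where $S^\circ$ is the
identity component of $S$.
\item[(b)] If the pairs $P(g_i)$, $i\in J$, are one and the same
subset of $\PP(K)$, then $\overline{D_J\pi(g)}$ is a non-compact orbit
of a torus containing $D_J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $d(s)$ tends to infinity in $D/d(\Lambda_h)$, then
$|\log N(s)|\to\infty$ by Dirichlet's theorem. The lattice $h\OO^2$
has non-zero vectors on both coordinate axes, and $d(s)$ multiplies
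their heights by $N(s)$ and $N(s)^{-1}$ respectively. So the orbit map
$D/d(\Lambda_h)\to G/\Gamma$ of $\pi(h)$ is proper, which gives the
first equality. The group $S^\circ$ is open in $S$ and contains $D_J$.
Hence $S=S^\circ d(\Lambda_h)$, which gives the second.

(b) Choose $h\in G_K$ with $P(h)=P(g_i)$ for $i\in J$. Then
$c=gh^{-1}$ normalizes $D_J$, and so
$\overline{D_J\pi(g)}=cS^\circ c^{-1}\pi(g)$. This set is not compact,
by Lemma \ref{div}.
\end{proof}

Write $D_{12}=D_{\{1,2\}}$ and consider the quadrant
$$
Q=\{d_1(s)d_2(t)\in D_{12}:|s|\geq1\geq|t|\}.
$$

\begin{prop}\label{quadrant}
Let $D_{12}\pi(g)$ be locally divergent.
\begin{enumerate}
\item[(a)] If $g_1^+=g_2^-$, then $Q\pi(g)$ is closed.
\item[(b)] If $g_1^+\neq g_2^-$, choose $h\in G_K$ with $h^+=g_1^+$
and $h^-=g_2^-$. Then there is $c\in G$, with $c_1,c_2$ diagonal and
$c_i=g_ih^{-1}$ for $i>2$, such that
$$
\pi(ch)\in\overline{D_{12}\pi(g)}\quad\text{and}\quad
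\overline{Q\pi(g)}\subset Q\pi(g)\cup\overline{D_{12}\pi(ch)}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $a=d_1(s)d_2(t)$.

(a) Take a non-zero $v\in\OO^2$ on the line $g_1^+=g_2^-$. Then
$\hgt(agv)=|s|^{-\nu_1}|t|^{\nu_2}\hgt(gv)$, so $a\pi(g)\to\infty$ as
$a\to\infty$ in $Q$.

(b) The matrix $g_1h^{-1}$ is lower triangular and $g_2h^{-1}$ is
upper triangular. Hence $g=u_1^-(\beta_1)u_2^+(\beta_2)\,ch$ with $c$
as stated, and
\begin{equation}\label{contract}
a\pi(g)=u_1^-(s^{-2}\beta_1)\,u_2^+(t^2\beta_2)\;a\pi(ch).
\end{equation}
Take $\xi_n\in\Lambda_h$ from Lemma \ref{units} with $(i,j)=(1,2)$,
and put $a_n=d_1(\xi_n)d_2(\xi_n)$. Then
\begin{equation}\label{return}
a_nd(\xi_n)^{-1}\to e.
\end{equation}
Therefore $a_n\pi(ch)=c\,a_nd(\xi_n)^{-1}\pi(h)\to\pi(ch)$, and
$a_n\pi(g)\to\pi(ch)$ by \eqref{contract}.

Any point $x$ of $\overline{Q\pi(g)}\setminus Q\pi(g)$ is the limit of
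$a\pi(g)$ along a sequence $a\to\infty$ in $Q$. If one of $d_1(s)$,
$d_2(t)$ were bounded along a subsequence, the other would tend to
infinity, and so would $a\pi(g)$, by local divergence. Hence
$|s|\to\infty$ and $t\to0$. Now \eqref{contract} gives
$x=\lim a\pi(ch)$.
\end{proof}

\section{Proof of Theorem \ref{two}}

Let $I=\{1,2\}$. By Lemmas \ref{div} and \ref{torus}(b), $P(g_1)$ and
$P(g_2)$ are different subsets of $\PP(K)$. The group $D_I$ is the
union of the four quadrants $w^{-1}Qw$ with
$w\in\{e,\omega_1,\omega_2,\omega_1\omega_2\}$, so
$$
\overline{D_I\pi(g)}=\bigcup_w w^{-1}\,\overline{Q\pi(wg)}.
$$
As $w$ varies, $((wg)_1^+,(wg)_2^-)$ runs through the four elements of
$P(g_1)\times P(g_2)$. Thus $wg$ falls under case (a) of Proposition
\ref{quadrant} for at most one $w$. For each remaining $w$ put
$y_w=w^{-1}ch$, where $c$ and $h$ are given by case (b) for $wg$. We
obtain
$$
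\overline{D_I\pi(g)}=D_I\pi(g)\cup\bigcup_w\overline{D_I\pi(y_w)}.
$$
The first two components of $y_w$ have the same pair of ends $P(h)$.
By Lemma \ref{torus}(b), each $\overline{D_I\pi(y_w)}$ is a closed
non-compact orbit of a torus containing $D_I$.

To see that these orbits do not all coincide, consider the condition
$y_1^+=y_2^+\in\PP(K)$ on an element $y\in G$. It is preserved by
right multiplication by $\Gamma$. It is also preserved by left
multiplication by a torus containing $D_I$, since such a torus
centralizes $D_I$ and so is diagonal at the places $1$ and $2$. The
condition holds for $y_w$ if $w\in\{e,\omega_1\omega_2\}$ and fails if
$w\in\{\omega_1,\omega_2\}$. At most one $w$ was discarded, so both
kinds occur.

Finally, a finite union of torus orbits has measure zero, so
$D_I\pi(g)$ is not dense. \qed

\section{Orbit closures for three or more places}

\subsection{Proofs of Theorem \ref{three} and Corollary \ref{max}}
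Put $Y=\overline{D_I\pi(g)}$. It suffices to prove the following.
\begin{itemize}
\item[$(*)$] There are $y\in G$ and $i\in I$ such that $\pi(y)\in Y$
and $y_i$ has a generic end.
\end{itemize}
Indeed, $D_I=MD_{I,\R}$ for a compact group $M$ of diagonal matrices,
so $Y=M\,\overline{D_{I,\R}\pi(g)}$. Hence $\overline{D_{I,\R}\pi(g)}$
contains $\pi(\mu y)$ for some $\mu\in M$. As $\mu y$ has the same
ends as $y$, Lemma \ref{generic} gives the theorem.

\medskip

\emph{Step 1: three distinct ends.} Pick a place in $I$, real if
possible, and give it the number $3$. By Lemmas \ref{div} and
\ref{torus}(b), the pairs $P(g_i)$, $i\in I$, lie in $\PP(K)$ and are
not all equal. So we may number two more places of $I$ as $1$ and $2$,
with $P(g_1)\neq P(g_3)$. Choose $p\in P(g_1)\setminus P(g_3)$, then
$q\in P(g_2)\setminus\{p\}$, and then $p'\in P(g_3)\setminus\{q\}$.
These three points are distinct. Replacing $g$ by $\omega_jg$ replaces
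$Y$ by $\omega_jY$ and does not affect $(*)$. We may therefore assume
that
$$
g_1^+=p,\qquad g_2^-=q,\qquad g_3^+=p'.
$$
Take $h$ and $c$ from Proposition \ref{quadrant}(b), and let
$S=\overline{D_{12}\,d(\Lambda_h)}$. Since $c$ centralizes $D_{12}$,
Lemma \ref{torus}(a) gives
\begin{equation}\label{inside}
cS\pi(h)\subset Y.
\end{equation}
Moreover, $c_3^+=h(p')$ is different from $h(p)=0$ and from
$h(q)=\infty$.

\medskip

\emph{Step 2: moving the third end.} The elements $a_nd(\xi_n)^{-1}$
in \eqref{return} belong to the closed subgroup $S$ of $D$ and tend to
$e$. So for large $n$ each of them lies on a one-parameter subgroup of
$S$. Its third component is non-trivial, because $\xi_n\neq1$. Hence
there is $z\in A$ such that
$$
z_3\neq0\qquad\text{and}\qquad d(e^{tz})\in S\ \text{ for all }t\in\R.
$$
By \eqref{inside} we have $\pi(c\,d(e^{tz})h)\in Y$, and the third
component of $c\,d(e^{tz})h$ has the end
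$$
h^{-1}(e^{-2tz_3}c_3^+).
$$
If $K_3=\R$, this end sweeps out an open arc of $\PP(\R)$, so it is
generic for some $t$. \emph{This proves the theorem whenever $I$
contains a real place.}

\medskip

\emph{Step 3: complex places.} Now let $K_3=\C$. Put
$\alpha=-c_3^+\in K_3^*$. Since $u_3^+(\alpha)^+=c_3^+$, we can write
$c=b\,u_3^+(\alpha)$ with $b_1,b_2$ diagonal and $b_3$ lower
triangular. Take $\eta_n\in\Lambda_h$ from Lemma \ref{units} with
$(i,j)=(3,1)$, and put $\zeta_n=\sigma_3(\eta_n)^2$, so that
$|\zeta_n|\to\infty$. The group
$\mathfrak a=\{x\in\OO:u^+(x)\pi(h)=\pi(h)\}$ has finite index in
$\OO$, so $u^+(A)\pi(h)$ is compact. After passing to a subsequence,
there are $x_0\in A$ and $\theta\in K_3^*$ with
$$
u_3^+(\alpha\zeta_n)\pi(h)\to u^+(x_0)\pi(h),\qquad
2\alpha z_3\zeta_n/|\zeta_n|\to\theta.
$$

Fix $t\in\R$. Suppressing the dependence on $n$, put
$$
s=\eta_ne^{tz/|\zeta_n|}\in A^*,\qquad
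a=d_1(s_1)d_2(s_2)d_3(s_3)\in D_I.
$$
Then $d(s)\in S$, so by \eqref{inside} the set $Y$ contains
$$
a\,c\,d(s)^{-1}\pi(h)=\big(a\,b\,d(s)^{-1}\big)\,
u_3^+(\alpha s_3^2)\,\pi(h).
$$
Let $n\to\infty$. Then $|s_3|\to\infty$ and $s_j\to1$ for $j>3$. Hence
$a\,b\,d(s)^{-1}$ tends to the element $b'$ obtained from $b$ by
replacing $b_3$ with its diagonal part. Also,
$$
\alpha s_3^2=\alpha\zeta_ne^{2tz_3/|\zeta_n|}
=\alpha\zeta_n+t\theta+o(1).
$$
So $k\,u_3^+(t\theta)\pi(h)\in Y$, where $k=b'u^+(x_0)$ does not
depend on $t$. As $Y$ is closed and $u^+(\mathfrak a)$ fixes $\pi(h)$,
$$
\pi(k\,u^+(x)h)\in Y\qquad\text{for all }
x\in\overline{\R\theta+\mathfrak a}.
$$
By Lemma \ref{line} there is $i\in I$ such that the coordinate $x_i$
of these $x$ takes every value in $K_i$. Let $\varepsilon\neq\infty$
be an end of $k_i$. Then $h^{-1}(\varepsilon-x_i)$ is an end of the
$i$-th component of $k\,u^+(x)h$, and it is generic for a suitable
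$x$. This proves $(*)$ and Theorem \ref{three}.

\medskip

For Corollary \ref{max}, take $I=\{1,\dots,r\}$. If all the pairs
$P(g_i)$ coincide, then $D\pi(g)$ is closed by Lemma \ref{torus}(b),
since $D$ is the only torus containing $D$. Otherwise Steps 1--3 apply
and the orbit is dense. \qed

\subsection{Proof of Proposition \ref{sharp}}
Assume that $1,2\in I$ and take $g=u_1^-(1)$. Then $P(g_1)=\{0,-1\}$
and $P(g_i)=\{0,\infty\}$ for $i>1$, so $D_I\pi(g)$ is locally
divergent. Let $Y$ be its closure.

The proof of Proposition \ref{quadrant}(b), with $h=c=e$, shows that
$\pi(e)\in Y$. Suppose that $Y$ is an orbit of a torus $T$. Then
$Y=T\pi(e)$ and $D_I\subset T\Gamma$. The closed subgroup $T\cap D_I$
thus has countable index in the connected group $D_I$, and so
$T\supset D_I$. Hence $T$ is diagonal at the places in $I$, and
$g\in T\Gamma$ forces $P(g_1)=P(g_2)$, which is false.

It remains to show that $Y\neq G/\Gamma$. Let $F$ be as in the
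definition of $\CM$ type, let $A_F$ be its real span in $A$, and put
$L=\SL(2,A_F)$. The group $L\cap\Gamma=\SL(2,\OO\cap F)$ is a lattice
in the closed subgroup $L$, and this implies that $L\pi(e)$ is closed
\cite[Theorem 1.13]{Ra}. Each $i\in I$ is the only place of $K$ above
a real place of $F$, so $L$ contains the subgroup $\SL(2,\R)$ of
$G_i$. In particular, $L$ contains $g$ and $D_{I,\R}$. Writing
$D_I=MD_{I,\R}$ as before, we get $Y\subset ML\pi(e)$. Since
$\dim G\geq6\,\#I$, we have
$$
\dim M+\dim L=\#I+\tfrac12\dim G<\dim G.
$$
Therefore $Y$ has measure zero. \qed

\section{Concluding remarks}

The discrepancy between Proposition \ref{sharp} and
\cite[Theorem 1.5]{T2} can be traced to Step 1 in the proof of
\cite[Proposition 5.1]{T2}. There $I=\{1,\dots,l\}$, and $H$ is the
closure of $\OO^*$ in $K_l^*\times\dots\times K_r^*$. When $K_l=\C$
and $K$ is not a $\CM$-field, that step needs the projection of
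$H^\circ$ to $K_l^*$ to contain non-real numbers. The result invoked,
\cite[Proposition 2.5]{T2}, concerns the closure of $\OO^*$ in $K_l^*$
alone, whose identity component may be larger when $l<r$.

Corollary \ref{max} shows that the density statement for the maximal
torus is unaffected. This is the only case of it used in the
application to binary quadratic forms \cite[Theorem 1.10(a)]{T2}. For
totally real fields, Theorem \ref{three} is
\cite[Corollary 1.6]{T2} with $I$ arbitrary, and its proof ends with
Step 2 of \S5.1.

\end{document}
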